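\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[boxed]{algorithm2e}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}

\title{Exponentially Good Approximations for Cubic and Regular TSP in Graphs of Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\DontPrintSemicolon

\begin{abstract}
We show that there is an absolute constant $g_0$ such that every connected $d$-regular graph with $n$ nodes, $d\ge3$ and girth at least $g\ge g_0$ has a tour of length at most $(1+(d-1)^{-g/35})n$, and that such a tour can be found in expected polynomial time. The previous bounds on the relative excess were $O(1/g)$ and $O(1/d)$. The new bound is best possible up to the constant $35$, and we deduce that the integrality gap of the Held-Karp relaxation on cubic graphs of girth at least $g$ is $1+2^{-\Theta(g)}$. Our method also proves the fractional version of the linear arboricity conjecture for all graphs of girth at least $g_0$.
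\end{abstract}

\section{Introduction}
For the metric traveling salesman problem (TSP), Christofides' algorithm~\cite{Chr} has a guarantee of $\frac32$, which has been improved only slightly~\cite{KKO}. Much more is known about the graph-TSP, where the distances are those of an unweighted graph with $n$ nodes; see Seb\H{o} and Vygen~\cite{SV} and the recent work of Gupta, Sohrabi and Tun\c{c}el~\cite{GST}.

Regular graphs have received particular attention. For cubic bipartite graphs, Karp and Ravi~\cite{KR} obtained a guarantee of $\frac97$, and van Zuylen~\cite{vZ} lowered it to $\frac54$ by a local improvement algorithm for 2-factors. For 2-connected cubic graphs, the same two constants were reached by Dvo\v{r}\'ak, Kr\'al' and Mohar~\cite{DKM} and by Wigal, Yoo and Yu~\cite{WYY}. Vishnoi~\cite{Vis} showed that connected $d$-regular graphs have tours of length $(1+o(1))n$ as $d$ grows. The error term was reduced to $O(1/\sqrt d)$ by Feige, Ravi and Singh~\cite{FRS}. Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser reduced it to $O((\log d)/d)$ with an efficient algorithm~\cite{CDG1}, and to $O(1/d)$ without one~\cite{CDG2}.

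All these results on regular graphs cover the nodes by few cycles or paths, and the difficulty is always that cycles may close too early. It is thus natural to ask what happens when the graph has no short cycles. If the girth is $g$, then any 2-factor has at most $n/g$ cycles and gives a tour of length at most $(1+2/g)n$. To our knowledge, nothing better than $1+O(\min\{1/g,1/d\})$ was known. On the other hand, a $d$-regular graph of girth $g$ has at least $(d-1)^{\lfloor (g-1)/2\rfloor}$ nodes, so bad examples built from gadgets only force an exponentially small excess.

In this paper, we show that the exponential behavior is the true one. We give an algorithm that finds a tour of length at most
\[
\bigl(1+(d-1)^{-g/35}\bigr)n
\]
for every $d\ge 3$, as soon as $g$ exceeds an absolute constant. For cubic graphs this replaces $2/g$ by $2^{-\Omega(g)}$. For graphs of girth $c\log_{d-1}n$ it gives tours of length $n+n^{1-c/35}$. For large degree it shows that constant girth suffices to bring the excess below any given power of $1/d$. We also show that the constant $35$ cannot be replaced by a number smaller than $1$. We do not determine the best constant, and the girth that our proof needs is large.

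Like the algorithm in~\cite{vZ}, ours modifies a 2-factor by taking symmetric differences. A graph of large girth has no short alternating cycles, so we use long random alternating walks instead, and we give up on the few nodes whose degree is damaged. Moves of this kind are known in statistical physics as worm updates~\cite{PS}, and Goel, Kapralov and Khanna~\cite{GKK} use them to find matchings. We do not show that the resulting process mixes. Instead, we watch it on one fixed path of exponential length, where it is close to an explicit reversible Markov chain with a constant spectral gap. This gives a nearly exact lower bound on the tiny probability that the whole path is in the final solution. Summing over the paths accounts for almost all of the probability, and leaves almost none for short cycles.

Section~\ref{sec:reg} contains the algorithm and its analysis. Section~\ref{sec:la} gives the application to linear arboricity, and Section~\ref{sec:tight} gives the lower bounds.

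\section{The Graph-TSP on Regular Graphs of Large Girth}\label{sec:reg}

Throughout this section, $G=(V,E)$ is a simple $d$-regular graph with $n$ nodes, $d\ge3$, and girth at least $g\ge3$. We identify a tour with a connected spanning Eulerian multigraph made of edges of $G$; its length is its number of edges. A \emph{path cover} is a set $L\subseteq E$ such that every component of $(V,L)$ is a path, possibly a single node. It has $n-|L|$ paths. An \emph{arc} is an edge with a direction. A walk is \emph{non-backtracking} if it never uses the same edge twice in a row. We use the girth through the following fact.
\begin{equation}\tag{$*$}\label{girth}
\parbox{0.85\textwidth}{Two different non-backtracking walks with the same first node and the same last node have total length at least $g$.}
\end{equation}
Indeed, their union contains a cycle, because in a forest such walks are unique.

We fix the parameters
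\[
b=d-1,\qquad h=\Bigl\lfloor\frac{g-1}2\Bigr\rfloor,\qquad a=\Bigl\lfloor\frac{g-1}{34}\Bigr\rfloor,\qquad \ell=b^a,\qquad \eps=\frac{642\,b^2}{\ell}.
\]
Note that $h\ge17a$ and $b^{-h}\le \eps\le 642\,b^{3-g/34}$. By~\eqref{girth}, every ball of radius $h$ has at least $b^h$ nodes. In particular, $\ell\le n$.

In Lemma~\ref{lem:main} we prove that Algorithm~\ref{alg} returns a random path cover that contains each edge with probability at least $\frac2d(1-\eps)$. This leads to our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $g_0$ with the following property. Given a connected $d$-regular graph with $n$ nodes, $d\ge3$ and girth at least $g\ge g_0$, one can find in expected polynomial time a path cover with at most $(d-1)^{-g/35}n$ paths and a tour of length at most $\bigl(1+(d-1)^{-g/35}\bigr)n$.
\end{theorem}

We begin with two preparatory observations. The first reduces tours to path covers. It follows an idea of Feige, Ravi and Singh~\cite{FRS}, with balls of radius $h$ in place of neighborhoods.

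\begin{lemma}\label{lem:tour}
If $G$ is connected, then a path cover with $p$ paths can be turned in polynomial time into a tour of length at most $n+4gp+2gn/b^h$.
\end{lemma}
\begin{proof}
Add $p-1$ edges to obtain a spanning tree. The set $O$ of its odd-degree nodes has size at most $4p$. Let $X$ be a maximal set of nodes at pairwise distance more than $2h$. The balls of radius $h$ around them are disjoint, so $|X|\le n/b^h$. Every node is within distance $2h$ of $X$. Hence, joining two nodes of $X$ whenever their distance is at most $4h+1$ gives a connected graph on $X$. It follows that $G$ has a subtree that contains $X\cup O$ and has at most $(4h+1)|X|+2h|O|\le 2gn/b^h+4gp$ edges. This subtree contains a set of edges whose odd-degree nodes are exactly $O$. We add this set to the spanning tree.
\end{proof}

A graph of odd degree need not have a 2-factor, and our moves will not preserve 2-factors either. We therefore work with \emph{configurations}: pairs $(F,B)$ with $F\subseteq E$ and $B\subseteq V$ such that every node outside $B$ is incident to exactly two edges of $F$. The nodes in $B$ are called \emph{broken}.

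\begin{lemma}\label{lem:start}
One can sample in expected polynomial time a configuration in which each node is broken with probability at most $(d+1)/b^{h-1}$.
\end{lemma}
\begin{proof}
By Petersen's theorem~\cite{Pet}, a graph of maximum degree at most $2s$ can be efficiently decomposed into $s$ subgraphs of maximum degree at most two. A node of degree $2s$ has degree exactly two in each of them. For even $d$ this gives a configuration with $B=\emptyset$.

Let $d$ be odd. Suppose that fewer than $d$ edges leave a nonempty set $S\subseteq V$. By~\eqref{girth}, the non-backtracking walks of length $h$ from a node of $S$ form a tree with $d$ edge-disjoint branches. Some branch contains no edge leaving $S$, so $|S|\ge b^{h-1}$.

Now let $x_e=(1-b^{1-h})/d$ for all $e\in E$. An odd set $S$ is left by at least $d$ edges or has at least $b^{h-1}$ nodes. In both cases, the edges inside $S$ have total weight at most $(|S|-1)/2$. The weight at each node is at most one. By Edmonds' theorem~\cite{Edm}, these conditions imply that $x$ is a convex combination of matchings, and such a combination can be found in polynomial time~\cite{GLS}.

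Sample a matching from this combination. Each node is unmatched with probability $b^{1-h}$. Let $B$ consist of the unmatched nodes and their neighbors. Delete the matching and all edges incident to unmatched nodes. The remaining graph has maximum degree at most $d-1$, with equality at every node outside $B$. Petersen's theorem now gives $F$.
\end{proof}

From now on we assume $\eps<1$, so that $a\ge1$, and we set
\[
\theta=\ell^{-3},\qquad r=14a,\qquad \kappa=2(d-2),\qquad M=nd^2,\qquad N=16\,b\,\ell M .
\]
Note that $b\le\kappa\le2b$ and $r\le h$.

\subsection{A Random Alternating Walk}\label{sec:walk}

Fix a configuration $(F,B)$. An edge has \emph{status} $1$ if it is in $F$, and status $0$ otherwise. An unbroken node is incident to $c_1=2$ edges of status $1$ and $c_0=d-2$ edges of status $0$, and $\kappa=c_0c_1$. For an edge $e$ of status $s$, let $w(e)=1/c_s$. Let $\alpha(v)=1$ if $v\in B$, and $\alpha(v)=\theta$ otherwise. A walk is \emph{alternating} if consecutive edges have different status. Such a walk is non-backtracking.

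The \emph{continuation} of an arc is the following random walk, which starts at the head of the arc and may have length zero. Having arrived at a node $v$ along an edge $e$, we stop with probability $\alpha(v)$. Otherwise we leave $v$ along a uniformly random edge whose status differs from that of $e$. The configuration is not updated while the walk is being generated.

\begin{algorithm}[ht]
\caption{Path Cover of a Regular Graph of Large Girth}\label{alg}
Sample a configuration $(F,B)$ using Lemma~\ref{lem:start}.\;
\For{$N$ iterations}{
Choose one of the $nd$ arcs $(u,v)$ uniformly at random.\;
With probability $\alpha(u)\,\kappa\, w(\{u,v\})/d$, let $W$ be this arc followed by its continuation. Otherwise, let $W$ be empty.\;
$F\leftarrow F\triangle E(W)$, where $E(W)$ is the set of edges used by $W$.\;
Add to $B$ the ends of $W$ and all nodes that $W$ visits more than once.\;
}
Remove from $F$ all edges incident to $B$.\;
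Remove a uniformly random edge from each remaining cycle.\;
Return the resulting set of edges.\;
}
\end{algorithm}

Algorithm~\ref{alg} is well defined, since $\kappa w(e)\in\{2,d-2\}$. It maintains a configuration: a node of $W$ that remains unbroken is visited exactly once and is not an end, so it gains one edge and loses one. The output is therefore a path cover. A continuation has expected length at most $1/\theta$, so the expected running time is polynomial.

The next lemma says that the frequency with which $W$ uses a given piece does not depend on the rest of the configuration. For an alternating walk $S$ with edges $e_1,\dots,e_s$, $s\ge1$, whose interior nodes are unbroken, let
\[
\mu(S)=\kappa\,(1-\theta)^{s-1}\prod_{i=1}^s w(e_i).
\]

\begin{lemma}\label{lem:occ}
Consider one iteration, and let $S$ be as above. Let $A$ and $A'$ be walks starting at the first and the last node of $S$, respectively. The probability that $W$ is the reverse of $A$, followed by $S$, followed by $A'$, equals
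\[
\frac{\mu(S)}M\cdot p(A)\cdot p'(A'),
\]
where $p$ is the distribution of the continuation of the reversed first arc of $S$, and $p'$ is that of the continuation of its last arc. In particular, the expected number of occurrences of $S$ in $W$ is $\mu(S)/M$.
\end{lemma}
\begin{proof}
An alternating walk with nodes $v_0,\dots,v_j$ and edges $f_1,\dots,f_j$ is chosen with probability
\begin{equation}\label{eq:walk}
\frac{\kappa}{M}\,\alpha(v_0)\,\alpha(v_j)\prod_{i=1}^{j-1}\bigl(1-\alpha(v_i)\bigr)\prod_{i=1}^j w(f_i).
\end{equation}
The factors that belong to the nodes and edges of $A$ multiply to $p(A)$, and those of $A'$ multiply to $p'(A')$. What remains is $\mu(S)/M$. If the concatenation is not alternating, both sides are zero. The last statement follows by summing over $A$ and $A'$.
\end{proof}

We record two consequences for an unbroken node $v$. The values $w(e)$ of the edges at $v$ add up to two, so the values of $\mu$ on the arcs leaving $v$ add up to $2\kappa$. Also, $W$ starts at $v$ with probability $2\kappa\theta/M$. It ends at $v$ with the same probability, because~\eqref{eq:walk} is invariant under reversal.

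\subsection{The Process on a Single Path}\label{sec:path}

Let $Z$ be a path in $G$ with $\ell$ nodes and $k=\ell-1$ edges. Its \emph{pattern} is the sequence $\eta\in\{0,1\}^k$ of the statuses of its edges. We first define an ideal Markov chain on patterns, and then compare the algorithm with it.

Let $\pi$ be the distribution on $\{0,1\}^k$ under which $\eta_1,\dots,\eta_k$ is a Markov sequence with
\[
\Pr[\eta_1=s]=\frac{c_s}{d},\qquad
\Pr[\eta_{m+1}=s\mid\eta_m=t]=\frac{c_s-[s=t]}{b}.
\]
This is the pattern that a random non-backtracking walk sees in a 2-factor. Explicitly,
\begin{equation}\label{eq:pi}
\pi(\eta)=\frac1{d\,b^{k-1}}\prod_{m=1}^k c_{\eta_m}\prod_{m:\ \eta_m=\eta_{m+1}}\Bigl(1-\frac1{c_{\eta_m}}\Bigr).
\end{equation}
Let $\Omega$ be the support of $\pi$. It contains all patterns, except that two consecutive zeros are excluded when $d=3$. The pattern of a path without broken nodes thus lies in $\Omega$. We have $\pi(\eta)\ge d^{-\ell}$ on $\Omega$, and the all-ones pattern $\mathbf 1$ has $\pi(\mathbf 1)=\frac2d\,b^{-(k-1)}$.

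Let $I=[i,j]$ be a nonempty interval on which $\eta$ alternates, and let $\eta^I$ be obtained by flipping the entries in $I$. Put $\sigma^-=1-1/c_{\eta_{i-1}}$ if $i>1$ and $\eta_{i-1}\ne\eta_i$, and $\sigma^-=1$ otherwise. Likewise, put $\sigma^+=1-1/c_{\eta_{j+1}}$ if $j<k$ and $\eta_{j+1}\ne\eta_j$, and $\sigma^+=1$ otherwise. Define
\begin{equation}\label{eq:q}
q(\eta,I)=2\kappa\,(1-\theta)^{|I|+1}\,\sigma^-\sigma^+\prod_{m\in I}\frac1{c_{\eta_m}} .
\end{equation}

This quantity has the following meaning. A \emph{crossing} of $I$ is an alternating walk that consists of an edge not in $Z$, then the edges of $Z$ indexed by $I$ in either direction, and then an edge not in $Z$. If $Z$ has no broken nodes, then $\sigma^-$ and $\sigma^+$ are the sums of $w$ over the possible outer edges at the two ends of $I$. Hence $q(\eta,I)$ is the sum of $\mu(S)$ over all crossings $S$ of $I$.

For fixed $i$, the sum of $\sigma^+\prod_{m=i+1}^j1/c_{\eta_m}$ over the admissible $j$ telescopes to one. Therefore
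\begin{equation}\label{eq:total}
\sum_I q(\eta,I)\le2\kappa\ell\le M/2,
\end{equation}
where we used $\ell\le n$ and $8(d-2)\le d^2$. The ideal chain $P$ moves from $\eta$ to $\eta^I$ with probability $(1-2\theta)\,q(\eta,I)/M$, and otherwise stays at $\eta$. By~\eqref{eq:total}, $P(\eta,\eta)\ge\frac12$.

\begin{lemma}\label{lem:mix}
For every $\eta\in\Omega$, we have $P^N(\eta,\mathbf 1)\ge(1-1/\ell)\,\pi(\mathbf 1)$.
\end{lemma}
\begin{proof}
We first show that $\pi(\eta)q(\eta,I)=\pi(\eta^I)q(\eta^I,I)$. In the product of~\eqref{eq:pi} and~\eqref{eq:q}, the factors $c_{\eta_m}$ with $m\in I$ cancel, and no two consecutive entries inside $I$ are equal. If $i>1$, the pair $(i-1,i)$ contributes the factor $1-1/c_{\eta_{i-1}}$ exactly once: through $\pi$ if $\eta_{i-1}=\eta_i$, and through $\sigma^-$ otherwise. The same holds at the other end of $I$. So the product is unchanged when $I$ is flipped. Thus $P$ never leaves $\Omega$ and is reversible with respect to $\pi$.

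Next we bound the spectral gap. Generate $\eta\sim\pi$ from independent uniform variables $U_1,\dots,U_k\in[0,1]$, by letting $\eta_1=1$ if and only if $U_1\le2/d$, and $\eta_m=1$ if and only if $U_m\le(2-\eta_{m-1})/b$. Let $\eta^{(i)}$ be the pattern obtained when $U_i$ is replaced by an independent copy. The Efron-Stein inequality~\cite{ES,Ste} states that for every $f:\Omega\to\mathbb R$,
\begin{equation}\label{eq:es}
\operatorname{Var}_\pi f\le\frac12\sum_{i=1}^k\mathbb E\Bigl[\bigl(f(\eta)-f(\eta^{(i)})\bigr)^2\Bigr].
\end{equation}

Let $m>i$. If the two patterns agree at position $m-1$, they agree from there on. If they differ at $m-1$, then they differ at $m$ exactly when $U_m\in(1/b,2/b]$, and in that case both patterns change value between $m-1$ and $m$. Hence either $\eta^{(i)}=\eta$, or $\eta^{(i)}=\eta^I$ for an interval $I=[i,j]$ on which $\eta$ alternates. Given $\eta$, the variables $U_m$ are still independent, and if $\eta_m\ne\eta_{m-1}$ then $U_m$ is uniform on an interval of length $c_{\eta_m}/b$. So for $\eta,\eta^I\in\Omega$,
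\[
\Pr\bigl[\eta^{(i)}=\eta^I\bigm|\eta\bigr]\le\prod_{m=i+1}^j\frac1{c_{\eta_m}}\le4\,q(\eta,I).
\]
For the second inequality, note that $\kappa/c_{\eta_i}\ge1$ and $(1-\theta)^{|I|+1}\ge1-\ell\theta\ge\frac12$. Moreover, $\sigma^-,\sigma^+\ge\frac12$: the only smaller value they can take is zero, and this would mean that $d=3$ and that $\eta^I$ has two consecutive zeros.

Substituting in~\eqref{eq:es} gives
\[
\operatorname{Var}_\pi f\le\frac{4M}{1-2\theta}\cdot\frac12\sum_{\eta,\zeta}\pi(\eta)P(\eta,\zeta)\bigl(f(\eta)-f(\zeta)\bigr)^2 .
\]
The spectral gap of $P$ is therefore at least $1/(8M)$. All its eigenvalues are nonnegative, as $P(\eta,\eta)\ge\frac12$. The spectral bound for reversible chains~\cite[Chapter~12]{LP} now yields
\[
\Bigl|\frac{P^N(\eta,\mathbf 1)}{\pi(\mathbf 1)}-1\Bigr|\le\frac{e^{-N/(8M)}}{\min_{\zeta\in\Omega}\pi(\zeta)}\le e^{-2b\ell}d^{\ell}\le e^{-b\ell}\le\frac1\ell .\qedhere
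\]
\end{proof}

The algorithm differs from the ideal chain when $W$ has an end on $Z$, or when it meets $Z$ more than once. We call $Z$ \emph{isolated} if no non-backtracking walk of length at most $r$ starts on $Z$ with an edge not in $Z$ and ends on $Z$.

\begin{lemma}\label{lem:step}
Let $Z$ be an isolated path with $\ell$ nodes. Suppose that at the start of an iteration $Z$ has pattern $\eta$ and no broken nodes. Then, whatever the rest of the configuration is, and for every $\zeta\in\Omega$, the probability that after the iteration $Z$ has pattern $\zeta$ and no broken nodes is at least
\[
\Bigl(1-\frac{40\,b}{\ell^2M}\Bigr)P(\eta,\zeta).
\]
\end{lemma}
\begin{proof}
Consider an arc $(u_0,u_1)$ with $u_0\in V(Z)$ whose edge is not in $Z$, and let $u_1,u_2,\dots$ be its continuation. We claim that the continuation meets $V(Z)$ with probability at most $\theta$. As $Z$ is isolated, none of $u_1,\dots,u_r$ is on $Z$. Let $j>r$ and $z\in V(Z)$. The node $u_{j-r}$ exists with probability at most $(1-\theta)^{j-r-1}$. By~\eqref{girth}, at most one non-backtracking walk of length $r$ leads from it to $z$. Since $r$ is even and $c_0c_1=\kappa$, this walk is followed with probability at most $\kappa^{-r/2}\le b^{-7a}=\ell^{-7}$. Summing over $j$ and $z$ gives at most $\theta^{-1}\cdot\ell\cdot\ell^{-7}=\theta$, as claimed.

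Suppose first that $\zeta=\eta^I$. If $W$ contains a crossing of $I$ and neither of its two continuations meets $V(Z)$, then $W$ visits the nodes of this subpath once each, has no end on $Z$, and does not otherwise touch $Z$. The new pattern is then $\eta^I$, and no node of $Z$ is broken. A walk contains at most one such crossing. By Lemma~\ref{lem:occ} and the claim, this event has probability at least $(1-2\theta)\,q(\eta,I)/M=P(\eta,\eta^I)$.

It remains to consider $\zeta=\eta$. We bound the probabilities of three events.
\begin{enumerate}
\item[(a)] An end of $W$ is on $Z$. This has probability at most $4\kappa\ell\theta/M$.
\item[(b)] $W$ leaves a node of $Z$ along an edge not in $Z$, and later meets $V(Z)$. By Lemma~\ref{lem:occ} applied to single arcs, and by the claim, this has probability at most $2\kappa\ell\theta/M$.
\item[(c)] $W$ contains a crossing. This has probability at most $\sum_Iq(\eta,I)/M$.
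\end{enumerate}
If (a) does not occur, then every maximal run of edges of $Z$ in $W$ extends to a crossing. So if none of the three events occurs, $W$ uses no edge of $Z$, has no end on $Z$, and repeats no node of $Z$. By~\eqref{eq:total}, this happens with probability at least
\[
1-\frac{\sum_Iq(\eta,I)+6\kappa\ell\theta}M\ \ge\ P(\eta,\eta)-\frac{10\kappa\ell\theta}M\ \ge\ \Bigl(1-\frac{20\kappa\ell\theta}M\Bigr)P(\eta,\eta).
\]
Finally, $20\kappa\ell\theta\le40b/\ell^2$.
\end{proof}

\subsection{A Path Cover with Exponentially Long Paths}\label{sec:cover}

We now add up the contributions of all isolated paths that start with a given arc.

\begin{lemma}\label{lem:iso}
Among the $b^{k-1}$ non-backtracking walks of length $k$ that start with a given arc, the fraction that are not isolated paths is at most $\frac3{2\ell}$.
\end{lemma}
\begin{proof}
Choose such a walk $z_0,\dots,z_k$ uniformly at random. Let $j-i>h$. Given $z_0,\dots,z_{j-h}$, the node $z_j$ is uniformly distributed over $b^h$ different nodes, by~\eqref{girth}. At most $3b^r$ nodes are within distance $r$ of $z_i$. So, except with probability at most
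\[
\frac{\ell^2}2\cdot3b^{r-h}\le\frac{3\ell^2}2\,b^{-3a}=\frac3{2\ell},
\]
the nodes $z_i$ and $z_j$ are at distance more than $r$ whenever $j-i>h$. Assume that this holds. By~\eqref{girth}, we also have $z_i\ne z_j$ when $0<j-i\le h$, so the walk is a path $Z$.

Suppose that a non-backtracking walk of length at most $r$ leads from $z_i$ to $z_j$ and starts with an edge not in $Z$. Then $|j-i|\le h$. This walk and the subpath of $Z$ from $z_i$ to $z_j$ are different and have total length at most $r+h<g$, contradicting~\eqref{girth}.
\end{proof}

\begin{lemma}\label{lem:main}
Algorithm~\ref{alg} returns a path cover that contains each edge of $G$ with probability at least $\frac2d(1-\eps)$.
\end{lemma}
\begin{proof}
Fix an edge $e$ and a direction for it, and let $Z$ be an isolated path with $\ell$ nodes that starts with this arc. Let $\mathcal E_Z$ be the event that after the last iteration all edges of $Z$ are in $F$ and no node of $Z$ is broken.

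By Lemma~\ref{lem:start}, the probability that $Z$ has a broken node initially is at most $\ell(d+1)/b^{h-1}\le2b^2\ell^{-16}\le1/\ell$. Suppose that it has none, and let $\eta$ be its initial pattern. By Lemma~\ref{lem:step} and induction on the number of iterations, $\mathcal E_Z$ then has conditional probability at least
\[
\Bigl(1-\frac{40b}{\ell^2M}\Bigr)^NP^N(\eta,\mathbf 1)\ge\Bigl(1-\frac{640b^2}\ell\Bigr)P^N(\eta,\mathbf 1).
\]
With Lemma~\ref{lem:mix}, we obtain
\[
\Pr[\mathcal E_Z]\ge\Bigl(1-\frac{640b^2+2}\ell\Bigr)\frac2d\,b^{-(k-1)} .
\]

An unbroken node has exactly two edges in $F$, so the events $\mathcal E_Z$ for different paths with the same first arc are disjoint. If $\mathcal E_Z$ occurs, then $Z$ survives the removal of the edges incident to $B$. A remaining cycle through $e$ contains $Z$ and thus has at least $\ell$ edges, so $e$ is removed with probability at most $1/\ell$. Summing over $Z$ and using Lemma~\ref{lem:iso}, we find that $e$ is in the output with probability at least
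\[
\frac2d\Bigl(1-\frac{640b^2+2}\ell\Bigr)\Bigl(1-\frac3{2\ell}\Bigr)\Bigl(1-\frac1\ell\Bigr)\ge\frac2d\Bigl(1-\frac{642b^2}\ell\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\eps\le642\,b^{3-g/34}$ and $b\ge2$, there is an absolute constant $g_0$ such that
\begin{equation}\label{eq:g0}
10\,g\,d\,\eps\le b^{-g/35}\qquad\text{for all }g\ge g_0\text{ and }d\ge3 .
\end{equation}
By Lemma~\ref{lem:main}, the output of Algorithm~\ref{alg} has at least $(1-\eps)n$ edges in expectation, and hence at most $\eps n$ paths in expectation. We repeat the algorithm until it returns at most $2\eps n$ paths. By Markov's inequality, this takes at most two runs on average. Lemma~\ref{lem:tour} then gives a tour of length at most $n+8g\eps n+2gn/b^h\le(1+10g\eps)n$. Both bounds in the theorem follow from~\eqref{eq:g0}.
\end{proof}

\section{Linear Arboricity}\label{sec:la}

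We now drop the assumption that the graph is regular. The linear arboricity conjecture of Akiyama, Exoo and Harary~\cite{AEH} says that the edges of a graph of maximum degree $d$ can be partitioned into $\lceil(d+1)/2\rceil$ path covers. Alon~\cite{Alon} proved it for even $d$ when the girth is at least $50d$. The \emph{fractional linear arboricity} is the least $t$ such that some random path cover contains each edge with probability at least $1/t$. Feige, Ravi and Singh~\cite{FRS} studied it in connection with the graph-TSP, and Christoph et al.~\cite{CDG2} bounded it by $d/2+O(\log d)$. It is always at least $d/2$. We show that it is below $(d+1)/2$ once the girth exceeds a constant that does not depend on $d$.

We need a standard gadget. By a theorem of Erd\H{o}s and Sachs~\cite{ErS}, for all $d,g\ge3$ there is a $d$-regular graph of girth $g$ with $O((d-1)^g)$ nodes, where the implied constant is absolute. Let $K$ be a component of its bipartite double cover. Then $K$ is $d$-regular and bipartite, hence bridgeless, and has girth at least $g$ and $O((d-1)^g)$ nodes. Fix an edge $\{x,y\}$ of $K$. To \emph{link} two nodes $u$ and $v$ means to add a new copy of $K$ without the edge $\{x,y\}$, together with the edges $\{u,x\}$ and $\{v,y\}$. The new nodes have degree $d$, and no cycle of length less than $g$ is created.

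\begin{theorem}\label{thm:fla}
A graph of maximum degree $d\ge3$ and girth at least $g\ge g_0$ has fractional linear arboricity at most $\frac d2+(d-1)^{-g/35}$.
\end{theorem}
\begin{proof}
Take two copies of the graph, and link the two copies of each node $v$ exactly $d-\deg(v)$ times. The result is $d$-regular and has girth at least $g$. Apply Lemma~\ref{lem:main} to it and restrict the path cover to the first copy. This gives the bound $\frac d{2(1-\eps)}\le\frac d2+d\eps$, and the theorem follows from~\eqref{eq:g0}.
\end{proof}

\section{Tightness of Theorem~\ref{thm:main}}\label{sec:tight}

The dependence on $d$ and $g$ in Theorem~\ref{thm:main} is optimal up to the constant in the exponent, even for bipartite graphs.

\begin{theorem}
For all $d,g\ge3$, there are arbitrarily large connected $d$-regular bipartite graphs of girth at least $g$ in which every tour has length at least $\bigl(1+\Omega((d-1)^{-g})\bigr)n$.
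\end{theorem}
\begin{proof}
Take a connected $d$-regular bipartite graph $H$ with $m$ nodes, and replace each edge by a link. The result is connected, $d$-regular and bipartite, has girth at least $g$, and has $n=m(1+d|V(K)|/2)$ nodes. A tour uses the two outer edges of each of the $dm/2$ links at least twice in total. So the degrees of the nodes of $H$ in the tour add up to at least $dm$. All other nodes have degree at least two, and the length of the tour is at least
\[
n+\Bigl(\frac d2-1\Bigr)m=\Bigl(1+\frac{d-2}{2+d|V(K)|}\Bigr)n\ge\Bigl(1+\frac1{4|V(K)|}\Bigr)n.\qedhere
\]
\end{proof}

For cubic graphs, an exponentially small excess remains if we compare with the Held-Karp relaxation instead of $n$. For the graph-TSP, this relaxation minimizes $\sum_ex_e$ over all $x\ge0$ that put weight at least two on every cut. Its value is at least $n$.

\begin{theorem}
The integrality gap of the Held-Karp relaxation for the graph-TSP on cubic graphs of girth at least $g$ is $1+2^{-\Theta(g)}$.
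\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}. For the lower bound, let $H$ be a 3-connected cubic graph with $m$ nodes in which every tour has length at least $1.1m$. Such graphs were constructed by Luko\v{t}ka and Maz\'ak~\cite{LM}. Let $Q$ be a smallest cubic graph of girth $g$. It has $O(2^g)$ nodes~\cite{ErS} and is 3-connected~\cite{FHR}.

Replace each node of $H$ by a copy of $Q$ with one node deleted, attaching its three edges to the three nodes of degree two. This operation preserves 3-edge-connectivity. The three nodes of attachment are at pairwise distance at least $g-2$ within the copy, so the resulting cubic graph $G$ has girth at least $g$. It has $n=O(2^gm)$ nodes. The vector with all entries $\frac23$ is feasible, so the relaxation has value $n$.

An optimal tour of $G$ uses no edge more than twice. Let $D$ be the number of edges that it uses twice. Contracting the copies of $Q$ gives a tour of $H$. The edges used once in this tour form an even subgraph of a cubic graph, so there are at most $m$ of them. Hence $1.1m\le m+2D$, and $D\ge m/20$. Since the tour of $G$ is connected, each edge that it uses twice has an end of degree at least four. There are thus at least $D/3$ nodes of degree at least four, and the tour has length at least $n+m/60=(1+\Omega(2^{-g}))n$.
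\end{proof}

\end{document}
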